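\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{exm}[thm]{Example}
\newtheorem{clm}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title{The minimum out-degree forcing an even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the smallest digraph with minimum out-degree $d$ and no even directed cycle has $\Theta(4^d/\sqrt d)$ vertices.
Hence the minimum out-degree that forces an even cycle in a digraph of order $n$ is $\frac12\log_2 n+\frac14\log_2\log_2 n+O(1)$, which closes the factor of two left by the bounds of Thomassen and of Alon and Linial.
We also determine exactly the minimum monochromatic degree that forces a properly coloured cycle in a $k$-edge-coloured graph.
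\end{abstract}

\section{Introduction}\label{sec:intro}

Digraphs in this paper are finite and non-empty, and have neither loops nor parallel arcs. Two opposite arcs are allowed and form a cycle of length two.
Paths and cycles in digraphs are directed and do not repeat vertices.
The minimum out-degree of a digraph $D$ is denoted by $\delta^+(D)$, and logarithms are to base~$2$.

A cycle is \emph{even} if its length is even.
Digraphs without even cycles arise in P\'olya's permanent problem, in the theory of sign-nonsingular matrices and in hypergraph colouring; see~\cite{BJG,McCuaig,RST}.
Let $f(n)$ be the least integer such that every digraph $D$ of order $n$ with $\delta^+(D)\ge f(n)$ contains an even cycle.

In undirected graphs, minimum degree three forces an even cycle.
Answering a question of Lov\'asz, Thomassen~\cite{Thomassen85} showed in 1985 that no constant suffices for digraphs. His results give
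\[
 \left(\tfrac12-o(1)\right)\log n\le f(n)\le \lfloor\log n\rfloor+1 .
\]
Alon and Linial~\cite{AlonLinial} used hypergraph colouring to lower the upper bound by a term of order $\log\log n$.
Later, Thomassen~\cite{Thomassen92} proved that every strongly $3$-connected digraph has an even cycle, and a structure theory was developed by McCuaig~\cite{McCuaig} and by Robertson, Seymour and Thomas~\cite{RST}.
To our knowledge, the factor of two between the bounds on $f(n)$ has nevertheless remained open.

There are two obstacles to improving the upper bound.
First, the colouring method cannot go below $(1-o(1))\log n$, because there are $k$-uniform hypergraphs with $2^{k+o(k)}$ edges that are not $2$-colourable.
Second, if the arcs carry weights $0$ and $1$ and we ask for a cycle of even weight, then $\lfloor\log n\rfloor+1$ is the correct bound~\cite{Thomassen85}.
We show that without weights the lower bound is the truth, and we determine $f(n)$ up to an additive constant.

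\begin{thm}\label{thm:main}
There is a constant $\gamma>0$ such that, for all $d\ge1$, every digraph $D$ with $\delta^+(D)\ge d$ and no even cycle has at least $\gamma\binom{2d}{d}$ vertices.
\end{thm}

We make no attempt to optimise $\gamma$.
The next example shows that Theorem~\ref{thm:main} is sharp apart from this constant.
It is a tree construction of the kind used in~\cite{Gutin,Thomassen85}, and we verify it in full because we need its precise order.

\begin{exm}\label{exm:words}
Let the vertices of $D_d$ be the binary words with at most $d$ zeros and at most $d$ ones, including the empty word.
There are $\sum_{a,b\le d}\binom{a+b}{a}=\binom{2d+2}{d+1}-1$ of them.
Let $\sigma(w)$ be the letter that differs from the last letter of $w$, with $\sigma(w)=0$ if $w$ is empty.
Add an arc from $w$ to
\begin{enumerate}
\item[\rm(i)] every word $u$ such that $u\sigma(w)$ is a prefix of $w$, and
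\item[\rm(ii)] every vertex obtained by appending one or more copies of $\sigma(w)$ to $w$.
\end{enumerate}
Then every out-degree in $D_d$ equals $d$, and $D_d$ has no even cycle.
\end{exm}

\begin{proof}
If $\sigma(w)$ occurs $a$ times in $w$, then $w$ sends $a$ arcs of type (i) and $d-a$ arcs of type (ii).

Let $T_u$ be the set of vertices with prefix $u\sigma(u)$.
Arcs of type (ii) change the value of $\sigma$. Hence an arc from $w$ to $u$ preserves $\sigma$ if and only if $w\in T_u$.
Next, suppose that an arc goes from $w\notin T_u$ into $T_u$. It has type (ii), so $w$ is a prefix of $u$.
If $w\ne u$, then both $\sigma(u)$ and the last letter of $u$ equal $\sigma(w)$, which is impossible.
Thus $T_u$ can be entered only from $u$.

Let $C$ be a cycle and let $u$ be a shortest word on $C$.
The arc of $C$ leaving $u$ enters $T_u$, and every arc leaving $T_u$ ends at a prefix of $u$.
So the predecessor of $u$ on $C$ lies in $T_u$.
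If $v$ is any other vertex of $C$, then $u\notin T_v$, and the part of $C$ from $u$ to the predecessor of $v$ cannot enter $T_v$.
Therefore exactly one arc of $C$ preserves $\sigma$.
An even number of arcs of $C$ change $\sigma$, so $C$ is odd.
\end{proof}

We may enlarge $D_d$ by adding vertices with out-degree $d$ and in-degree $0$.
Since $\binom{2d}{d}=\Theta(4^d/\sqrt d)$, we obtain the following.

\begin{cor}\label{cor:f}
$f(n)=\frac12\log n+\frac14\log\log n+O(1)$.
\end{cor}

The same formula holds if the in-degrees are bounded below as well.
Indeed, take $D_d$ and a disjoint copy with all arcs reversed, and add all arcs from the reversed copy to $D_d$.

Seymour~\cite{Seymour} proved that a minimally non-$2$-colourable hypergraph without isolated vertices has at least as many edges as vertices. Call it \emph{square} if equality holds.
He also proved that the square ones are exactly the hypergraphs formed by the sets $\{v\}\cup N^+(v)$ in strongly connected digraphs without even cycles.
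This gives the first part of the next corollary.

\begin{cor}\label{cor:apps}
Each of the following is $\Theta(4^k/\sqrt k)$:
\begin{enumerate}
\item[\rm(a)] the least order of a square minimally non-$2$-colourable $k$-uniform hypergraph;
\item[\rm(b)] the least order of a square $0/1$ matrix $A$ with at least $k$ ones in every row and $\operatorname{per}A=|\det A|>0$.
\end{enumerate}
\end{cor}

Our approach has a parallel in edge-coloured graphs.
A path or cycle is \emph{properly coloured} if adjacent edges have different colours.
Lo~\cite{Lo} showed that if there is no properly coloured cycle and every vertex sees at least $d$ colours, then there is a properly coloured path of length $3\cdot2^{d-1}-2$.
He cuts a maximal path into two parts, each of which satisfies the induction hypothesis once a single vertex is deleted. So every unit of degree doubles the bound.

We use a similar splitting, but we locate the cut with dominators instead of rotations, and we keep two degree counters, one for each parity.
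The point is that the two parts lose their unit of degree from \emph{different} counters.
Doubling is thereby replaced by Pascal's rule, and $2^d$ by $\binom{2d}{d}$.
A suitable cut need not exist in a digraph. In that case a sparsity theorem from~\cite{RST} gives many disjoint parts, each of which loses only a bounded amount of degree.

Keeping separate counters also solves a problem on edge-coloured graphs.
Let $d(n,k)$ be the least integer $d$ with the following property: if a graph of order $n$ is edge-coloured with $k$ colours and every vertex meets at least $d$ edges of each colour, then there is a properly coloured cycle.
Gutin~\cite{Gutin} gave a recursive construction showing that $d(n,k)$ grows logarithmically in $n$, and conjectured that $d(n,k)/\log n$ converges for each $k$.
We find the exact value.

\begin{thm}\label{thm:colours}
For $k\ge2$, $d(n,k)$ is the least integer $d$ such that
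\[
 \sum_{0\le q_1,\dots,q_k\le d}\frac{(q_1+\dots+q_k)!}{q_1!\cdots q_k!}>n .
\]
In particular,
\[
 d(n,k)=\frac{\log n+\frac{k-1}{2}\log\log n}{k\log k}+O_k(1).
\]
\end{thm}

Thus $f(n)=d(n,2)+O(1)$.
Gutin, Sudakov and Yeo~\cite{GSY} studied the corresponding problem for digraphs with red and blue arcs.
We do not settle that problem, but we expect the same answer.

\begin{conj}
Let $D$ be a digraph in which every vertex sends at least $d$ red and at least $d$ blue arcs.
If $D$ has no properly coloured cycle, then $D$ has $\Omega(4^d/\sqrt d)$ vertices.
\end{conj}

Section~\ref{sec:prelim} contains the definitions and tools.
In Section~\ref{sec:split} we derive a recurrence by splitting, and in Section~\ref{sec:order} we solve it to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:apps}.
Theorem~\ref{thm:colours} is proved in Section~\ref{sec:colours}.

\section{Preliminaries}\label{sec:prelim}

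We write $|D|$ for the order of a digraph $D$.
For $W\subseteq V(D)$, let $D[W]$ be the subdigraph induced by $W$, and let $\partial W$ be the set of vertices outside $W$ that have an in-neighbour in $W$.
A digraph on at least three vertices is \emph{strongly $2$-connected} if deleting any one vertex leaves a strongly connected digraph.

The only outside result used in the proof of Theorem~\ref{thm:main} is the following.
It is the digraph form of the fact that a brace on $N\ge3$ vertices with a Pfaffian orientation has at most $2N-4$ edges.

\begin{thm}[Robertson, Seymour and Thomas~{\cite[Section 7]{RST}}]\label{thm:RST}
Let $H$ be a strongly $2$-connected digraph.
If the arcs of $H$ can be given integer weights so that every cycle has odd weight, then $H$ has at most $3|H|-4$ arcs.
\end{thm}

A \emph{rooted digraph} is a digraph $D$ without even cycles, together with a vertex $z$, its \emph{root}, such that no arc enters $z$ and every vertex is reachable from $z$.
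A vertex $x$ of a rooted digraph is \emph{even} if all $z$--$x$ paths have even length, \emph{odd} if they all have odd length, and \emph{mixed} otherwise.
We call this the \emph{type} of $x$.
Even and odd vertices are called \emph{pure}. The root is even.

Let $D$ be a digraph without even cycles, and let $y\in W\subseteq V(D)$ be such that every vertex of $W$ is reachable from $y$ in $D[W]$.
We write $D\langle W,y\rangle$ for the rooted digraph with root $y$ that is obtained from $D[W]$ by deleting the arcs entering $y$.
The next lemma gives a condition under which only pure vertices lose arcs in this operation.

\begin{lma}\label{lma:restrict}
Let $D$, $W$ and $y$ be as above.
Suppose that for every $t\in\partial W$ there is a $t$--$y$ path in $D$ that meets $W$ only in $y$.
Then the following hold for every $x\in W$.
\begin{enumerate}
\item[\rm(a)] The out-degrees of $x$ in $D$ and in $D\langle W,y\rangle$ differ by at most $|\partial W|+1$.
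\item[\rm(b)] If $xy$ is an arc of $D$, then $x$ is even in $D\langle W,y\rangle$.
\item[\rm(c)] If $x$ is mixed in $D\langle W,y\rangle$, then it has the same out-degree there as in $D$.
\end{enumerate}
\end{lma}

\begin{proof}
The arcs lost by $x$ end in $\partial W\cup\{y\}$, which gives (a).
Let $xt$ be a lost arc. Fix a $t$--$y$ path $R$ that meets $W$ only in $y$, where $R$ has length zero if $t=y$.
Every $y$--$x$ path in $D[W]$ forms a cycle together with $xt$ and $R$.
This cycle is odd, so the length of the path has the same parity as the length of $R$.
Both (b) and (c) follow.
\end{proof}

Now let $D$ be a rooted digraph with root $z$.
A vertex $u$ \emph{dominates} a vertex $x$ if every $z$--$x$ path contains $u$.
Let $X_u$ be the set of vertices dominated by $u$.
We call $u\ne z$ a \emph{gate} if it is dominated only by $z$ and by itself.
For a set $Y$ of gates, put $X_Y=\bigcup_{u\in Y}X_u$.
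The following facts about dominators are standard.

\begin{prp}\label{prp:gates}
Let $u$ be a gate.
\begin{enumerate}
\item[\rm(a)] Every arc that enters $X_u$ from outside ends at $u$.
\item[\rm(b)] Every $z$--$u$ path meets $X_u$ only in $u$. For $x\in X_u$, the $z$--$x$ paths are exactly the concatenations of a $z$--$u$ path with a $u$--$x$ path in $D[X_u]$.
\item[\rm(c)] If $u$ is mixed, then every vertex of $X_u$ is mixed in $D$. If $u$ is even, then every vertex of $X_u$ has the same type in $D\langle X_u,u\rangle$ as in $D$. If $u$ is odd, the same holds with even and odd interchanged.
\end{enumerate}
Moreover, as $u$ ranges over the gates, the sets $X_u$ partition $V(D)\setminus\{z\}$.
\end{prp}

\begin{proof}
Let $xx'$ be an arc with $x\notin X_u$ and $x'\ne u$. Then $x$, and hence $x'$, is reachable from $z$ in $D-u$. This proves (a).
Since $z\notin X_u$, a path starting at $z$ enters $X_u$ at most once, and only at $u$. This gives (b), and (c) follows from (b).

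Given $x\ne z$, take a $z$--$x$ path and let $u$ be its first vertex after $z$ that dominates $x$.
Any vertex dominating $u$ also dominates $x$ and occurs on this path no later than $u$. So $u$ is a gate, and $x\in X_u$.
Finally, suppose that $x\in X_u\cap X_v$ for distinct gates $u$ and $v$.
A $z$--$x$ path contains both, say $u$ before $v$.
Then $v\in X_u$ by (b), which contradicts the definition of a gate.
\end{proof}

The \emph{quotient} of $D$ is the digraph $Q$ whose vertices are the gates, with an arc $uv$ whenever $v\in\partial X_u$.
No arc of $D$ enters $z$, so $\partial X_u$ consists of gates by Proposition~\ref{prp:gates}.
Thus $u$ has out-degree $|\partial X_u|$ in $Q$.

For every arc $uv$ of $Q$, fix a $u$--$v$ path in $D$ whose vertices other than $v$ lie in $X_u$, and call it the \emph{link} of $uv$.
The sets $X_u$ are disjoint. So replacing arcs by their links turns a path of $Q$ into a path of $D$, and a cycle of $Q$ into a cycle of $D$.
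We call the result its \emph{lift}.

\section{Splitting rooted digraphs}\label{sec:split}

Fix a positive integer $d$.
For integers $r,s<d$, an \emph{$(r,s)$-digraph} is a rooted digraph in which even vertices have out-degree at least $r$, odd vertices have out-degree at least $s$, and mixed vertices have out-degree at least $d$.
Let $g(r,s)$ be the least order of an $(r,s)$-digraph or an $(s,r)$-digraph.
Then $g$ is symmetric, non-decreasing in each variable, and at least $1$.

Suppose that $D$ has no even cycle and $\delta^+(D)\ge d$.
Let $W$ be the set of vertices reachable from some vertex $y$, so that $\partial W=\emptyset$.
By Lemma~\ref{lma:restrict}, $D\langle W,y\rangle$ is a $(d-1,d-1)$-digraph. Therefore
\begin{align}
 |D|\ge g(r,s)\qquad\text{for all } r,s<d. \label{eqn:start}
\end{align}
In particular, $g$ is finite by Example~\ref{exm:words}.
This section is devoted to the following recurrence.

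\begin{lma}\label{lma:split}
Let $M\ge5$ and $1\le r,s\le d-M-1$ be integers. Then
\[
 g(r,s)\ge\min\Bigl\{\,g(r-1,s)+g(r,s-1),\ \tfrac M2\,g(r-6,s-6)\Bigr\}.
\]
\end{lma}

The proof considers a terminal strong component $S$ of the quotient of a smallest $(r,s)$-digraph.
If $S$ is a single gate, then cutting at this gate gives the first term.
Otherwise minimality forces $S$ to be large, and allows us to attach the root to $S$ so as to obtain a strongly $2$-connected digraph.
Theorem~\ref{thm:RST} then shows that most sets $X_u$ with $u\in S$ have few out-neighbours, which gives the second term.

\begin{proof}[Proof of Lemma~\ref{lma:split}]
By symmetry we may assume that there is an $(r,s)$-digraph $D$ of order $g(r,s)$.
Let $z$ be its root and let $Q$ be its quotient.
Since $r\ge1$, there is at least one gate.
Let $S$ be the vertex set of a strong component of $Q$ that no arc of $Q$ leaves.

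Let $u\in S$ and $t\in\partial X_u$. Then $t\in S$, and the lift of a $t$--$u$ path in $Q[S]$ meets $X_u$ only in $u$. Hence
\begin{align}
\text{Lemma~\ref{lma:restrict} applies to $D_u:=D\langle X_u,u\rangle$ for every $u\in S$.}\label{eqn:applies}
\end{align}
Unless stated otherwise, types refer to $D$.

\begin{clm}\label{clm:mixed}
Every mixed gate $u\in S$ satisfies $|\partial X_u|>M$.
\end{clm}

\begin{proof}[Proof of claim]
Suppose that $|\partial X_u|\le M$.
By Proposition~\ref{prp:gates}(c), all vertices of $X_u$ are mixed, so they have out-degree at least $d$ in $D$.
By~\eqref{eqn:applies}, the mixed vertices of $D_u$ have out-degree at least $d$ in $D_u$, and its other vertices have out-degree at least $d-M-1\ge\max\{r,s\}$.
So $D_u$ is an $(r,s)$-digraph. It does not contain $z$, which contradicts the minimality of $D$.
\end{proof}

\noindent\textbf{Case 1: $S=\{u\}$.}
Here $\partial X_u=\emptyset$, so $u$ is pure by Claim~\ref{clm:mixed}.
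Let $D'=D-X_u$.
No arc leaves $X_u$, so a path from $z$ to a vertex of $D'$ avoids $X_u$.
Thus $D'$ is a rooted digraph with root $z$, and its vertices have the same types as in $D$.

The only arcs of $D$ that belong to neither $D_u$ nor $D'$ are those entering $u$. Let $xu$ be such an arc.
If $x\in X_u$, then $x$ is even in $D_u$ by Lemma~\ref{lma:restrict}(b).
If $x\notin X_u$, then every $z$--$x$ path extends to a $z$--$u$ path, so $x$ is pure and its type is opposite to that of $u$.

Now apply Proposition~\ref{prp:gates}(c).
If $u$ is even, then $D_u$ is an $(r-1,s)$-digraph and $D'$ is an $(r,s-1)$-digraph.
If $u$ is odd, then $D_u$ is an $(s-1,r)$-digraph and $D'$ is an $(r-1,s)$-digraph.
In both cases
\[
 |D|=|D_u|+|D'|\ge g(r-1,s)+g(r,s-1).
\]

\noindent\textbf{Case 2: $|S|\ge2$.}
For a pure vertex $u$, let $\pi(u)=0$ if $u$ is even and $\pi(u)=1$ if $u$ is odd.

\begin{clm}\label{clm:large}
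$|S|>M$.
\end{clm}

\begin{proof}[Proof of claim]
We have $\partial X_u\subseteq S$ for all $u\in S$. So by Claim~\ref{clm:mixed} it suffices to find a mixed gate in $S$.
Suppose that there is none, and let $uv$ be an arc of $Q[S]$.
Since $u$ is a gate, some $z$--$u$ path avoids $v$.
By Proposition~\ref{prp:gates}(b), appending the link of $uv$ to it gives a $z$--$v$ path.
So the length of this link is congruent to $\pi(v)-\pi(u)$ modulo $2$.
It follows that the lift of every cycle in $Q[S]$ is even.
But $Q[S]$ is strongly connected and has at least two vertices, so it contains a cycle. This is a contradiction.
\end{proof}

\begin{clm}\label{clm:reach}
For all distinct $u,v\in S$, there is a path in $Q[S]-v$, possibly of length zero, from $u$ to a pure gate.
\end{clm}

\begin{proof}[Proof of claim]
Let $Y$ be the set of gates reachable from $u$ in $Q[S]-v$, and suppose that all of them are mixed.
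Then $\partial X_Y\subseteq\{v\}$, and every vertex of $X_Y$ has out-degree at least $d$ in $D$ by Proposition~\ref{prp:gates}(c).

Take the lift of a $v$--$u$ path in $Q[S]$, and let $y$ be its first vertex in $X_Y$.
Let $W$ be the set of vertices reachable from $y$ in $D[X_Y]$.
Then $\partial W\subseteq\{v\}$, and there is a $v$--$y$ path that meets $W$ only in $y$.
By Lemma~\ref{lma:restrict}, $D\langle W,y\rangle$ is a $(d-2,d-2)$-digraph, and hence an $(r,s)$-digraph.
Since $z\notin W$, this contradicts the minimality of $D$.
\end{proof}

We define a weighted digraph $H$ on $S\cup\{z\}$ with the following arcs.
\begin{enumerate}
\item[(i)] Every arc of $Q[S]$ is an arc of $H$. Its weight is the length of its link.
\item[(ii)] If $u\in S$ and some $z$--$u$ path in $D$ meets $X_S$ only in $u$, then we fix one such path $P_u$. We add the arc $zu$, with weight equal to the length of $P_u$.
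\item[(iii)] If $u\in S$ is pure, then we add the arc $uz$ with weight $\pi(u)+1$.
\end{enumerate}

\begin{clm}\label{clm:H}
Every cycle of $H$ has odd weight, and $H$ is strongly $2$-connected.
\end{clm}

\begin{proof}[Proof of claim]
The weight of a cycle avoiding $z$ is the length of its lift, which is odd.
Consider a cycle $zu_1\dots u_jz$.
Following $P_{u_1}$ and then the lift of $u_1\dots u_j$ gives a $z$--$u_j$ path in $D$.
Its length is congruent to $\pi(u_j)$ modulo $2$, and the remaining arc $u_jz$ has weight $\pi(u_j)+1$. So this cycle has odd weight too.

We know that $H-z=Q[S]$ is strongly connected.
Let $v\in S$ and $u\in S\setminus\{v\}$.
By Claim~\ref{clm:reach} and (iii), $H-v$ contains a $u$--$z$ path.
For the other direction, recall that $u$ is a gate, so $D$ has a $z$--$u$ path $P$ avoiding $v$.
By Proposition~\ref{prp:gates}(a), the first vertex of $P$ in $X_S$ is a gate $u_1\in S$, and $zu_1$ is an arc of $H$ by (ii).
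No arc leaves $X_S$, so the gates on $P$ from $u_1$ onwards form a $u_1$--$u$ path in $Q[S]-v$.
Hence $H-v$ contains a $z$--$u$ path, and so $H-v$ is strongly connected.
\end{proof}

By Claim~\ref{clm:H} and Theorem~\ref{thm:RST},
\[
 \sum_{u\in S}|\partial X_u|\le 3(|S|+1)-4<3|S| .
\]
So more than half of the gates $u\in S$ satisfy $|\partial X_u|\le5$.
Every such $u$ is pure by Claim~\ref{clm:mixed}.
By~\eqref{eqn:applies} and Proposition~\ref{prp:gates}(c), $D_u$ is then an $(r-6,s-6)$-digraph or an $(s-6,r-6)$-digraph.
These digraphs are vertex-disjoint, so Claim~\ref{clm:large} gives
\[
 |D|\ge\tfrac{|S|}{2}\,g(r-6,s-6)\ge\tfrac M2\,g(r-6,s-6). \qedhere
\]
\end{proof}

\section{The order of digraphs without even cycles}\label{sec:order}

We would like to deduce from Lemma~\ref{lma:split} that $g(r,s)$ is at least a constant multiple of $\binom{r+s}{r}$.
A direct induction fails, because the ratio of $\binom{r+s}{r}$ to $\binom{r+s-12}{r-6}$ is unbounded when $s/r$ is large.
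We therefore use another solution of Pascal's rule, which is positive only when $r$ and $s$ are comparable.
For integers $r,s\ge1$, define
\[
 h(r,s)=5\binom{r+s-2}{r-1}-\binom{r+s}{r}.
\]
Equivalently,
\[
 h(r,s)=\psi(r,s)\binom{r+s}{r},\qquad\text{where}\qquad \psi(r,s)=\frac{5rs}{(r+s)(r+s-1)}-1 .
\]

\begin{prp}\label{prp:h}
The function $h$ is symmetric and has the following properties.
\begin{enumerate}
\item[\rm(a)] $h(r,s)=h(r-1,s)+h(r,s-1)$ for $r,s\ge2$.
\item[\rm(b)] $h(r,r)\ge\frac14\binom{2r}{r}$.
\item[\rm(c)] If $h(r,s)>0$, then $s<4r$.
\item[\rm(d)] If $12\le r\le s$ and $h(r,s)>0$, then there are integers $1\le r'\le r-6$ and $1\le s'\le s-6$ with $h(r,s)\le10^{30}h(r',s')$.
\end{enumerate}
\end{prp}

\begin{proof}
Part (a) is Pascal's rule, and (b) holds because $\psi(r,r)\ge1/4$.
If $s\ge4r$, then
\[
 (r+s)(r+s-1)-5rs=r(r-1)+s(s-3r-1)\ge0,
\]
which proves (c).

For (d), put $r'=r-6$ and $s'=\max\{r-6,s-24\}$.
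By (c) we have $1\le s'/r'\le s/r$, so $r's'/(r'+s')^2\ge rs/(r+s)^2$.
Since $N/(N-1)$ decreases with $N$, it follows that $\psi(r',s')\ge\psi(r,s)>0$.
We can move from $(r',s')$ to $(r,s)$ in at most $30$ steps, each increasing one coordinate by $1$.
Each step multiplies the corresponding binomial coefficient by at most $(r+s)/r'\le 5r/(r/2)=10$.
Hence $\binom{r+s}{r}\le10^{30}\binom{r'+s'}{r'}$, and (d) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=2\cdot10^{30}$ and $\varepsilon=2^{-61}$.
By choosing $\gamma$ small, we may assume that $d\ge M+2$.
We show by induction on $r+s$ that
\begin{align}
 g(r,s)\ge\varepsilon h(r,s)\qquad\text{for all }1\le r,s\le d-M-1. \label{eqn:gh}
\end{align}
We may assume that $r\le s$ and $h(r,s)>0$.
If $r<12$, then $r+s<60$ by Proposition~\ref{prp:h}(c), so $\varepsilon h(r,s)\le1\le g(r,s)$.

Now let $r\ge12$. The induction hypothesis and Proposition~\ref{prp:h}(a) give
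\[
 g(r-1,s)+g(r,s-1)\ge\varepsilon h(r,s).
\]
Take $r'$ and $s'$ from Proposition~\ref{prp:h}(d). By the monotonicity of $g$ and the induction hypothesis,
\[
 \tfrac M2\,g(r-6,s-6)\ge10^{30}g(r',s')\ge10^{30}\varepsilon h(r',s')\ge\varepsilon h(r,s).
\]
So Lemma~\ref{lma:split} yields~\eqref{eqn:gh}.

Finally, let $D$ be a digraph with $\delta^+(D)\ge d$ and no even cycle, and put $r=d-M-1$.
By~\eqref{eqn:start}, \eqref{eqn:gh} and Proposition~\ref{prp:h}(b),
\[
 |D|\ge\frac\varepsilon4\binom{2r}{r}\ge\varepsilon\,4^{-M-2}\binom{2d}{d}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
By Seymour's theorem, the hypergraphs in (a) correspond to the strongly connected digraphs with no even cycle and all out-degrees equal to $k-1$.
Theorem~\ref{thm:main} gives the lower bound.
A terminal strong component of the digraph in Example~\ref{exm:words}, with $d=k-1$, gives the upper bound.

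For (b), let $A$ be a $0/1$ matrix with $\operatorname{per}A>0$.
After permuting the columns, we may assume that all diagonal entries are $1$. Then $A-I$ is the adjacency matrix of a digraph $D$.
We have $\operatorname{per}A=|\det A|$ if and only if every permutation contributing to $\operatorname{per}A$ is even.
This holds if and only if $D$ has no even cycle.
So (b) follows from Theorem~\ref{thm:main} and Example~\ref{exm:words}.
\end{proof}

\section{$k$-edge-coloured graphs}\label{sec:colours}

In an edge-coloured graph without properly coloured cycles, a vertex at which to split always exists.

\begin{thm}[Grossman and H\"aggkvist~\cite{GH}, Yeo~\cite{Yeo}]\label{thm:Yeo}
Every non-empty edge-coloured graph $G$ without properly coloured cycles has a vertex $z$ such that, for each component $K$ of $G-z$, all edges between $z$ and $K$ have the same colour.
\end{thm}

Fujita, Li and Zhang~\cite{FLZ} used this theorem to find the colour degree that forces a properly coloured cycle.
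We argue similarly, with one counter for each colour. The extremal graph follows the recursive constructions in~\cite{Gutin,Lo}.

\begin{proof}[Proof of Theorem~\ref{thm:colours}]
Let $p=(p_1,\dots,p_k)$ be a vector of non-negative integers.
Let $\mathcal W(p)$ be the set of words over $\{1,\dots,k\}$ in which each letter $i$ occurs at most $p_i$ times, and put $N(p)=|\mathcal W(p)|$.
The sum in the theorem is $N(d,\dots,d)$.
Classifying the words by their first letter gives
\begin{align}
 N(p)=1+\sum_{i:\,p_i\ge1}N(p-e_i), \label{eqn:N}
\end{align}
where $e_i$ is the $i$th unit vector.
Call a non-empty $k$-edge-coloured graph a \emph{$p$-graph} if it has no properly coloured cycle and every vertex meets at least $p_i$ edges of colour $i$, for each $i$.
We show that a $p$-graph of order $n$ exists if and only if $n\ge N(p)$.
This is clear for $p=0$, so let $p\ne0$.

Let $G$ be a $p$-graph and take $z$ from Theorem~\ref{thm:Yeo}.
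For each $i$ with $p_i\ge1$, some component $K_i$ of $G-z$ is joined to $z$ in colour $i$, and hence in no other colour.
These components are distinct, and $K_i$ is a $(p-e_i)$-graph.
Induction on $p_1+\dots+p_k$ and~\eqref{eqn:N} give $|G|\ge N(p)$.

Conversely, let $n\ge N(p)$.
Take the words in $\mathcal W(p)$ as vertices, together with $n-N(p)$ extra copies of one longest word.
Join $u$ to $w$ in colour $i$ whenever $ui$ is a prefix of $w$.
A word with $q_i$ occurrences of $i$ is joined in colour $i$ to $q_i$ shorter words and to at least $p_i-q_i$ longer words.
Let $C$ be a cycle and let $u$ be a shortest word on it.
A neighbour of $u$ on $C$ has a prefix $ui$ for some $i$.
Every edge leaving the set of words with prefix $ui$ ends at a prefix of $u$, so all vertices of $C-u$ have the prefix $ui$.
Thus both edges of $C$ at $u$ have colour $i$, and we have constructed a $p$-graph.
This proves the first assertion.

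For the second, Stirling's formula shows that the term with $q_1=\dots=q_k=d$ is $\Theta_k(k^{kd}d^{-(k-1)/2})$.
It also shows that every term with $q_1+\dots+q_k=m$ is $O_k(k^m(m+1)^{-(k-1)/2})$.
There are at most $(j+1)^k$ terms with $m=kd-j$, and for these $(kd+1)/(m+1)\le j+1$.
Since $\sum_{j\ge0}(j+1)^{2k}k^{-j}$ converges, we obtain
\[
 N(d,\dots,d)=\Theta_k\bigl(k^{kd}d^{-(k-1)/2}\bigr).
\]
Taking logarithms gives the stated formula for $d(n,k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlonLinial} N.~Alon and N.~Linial, Cycles of length $0$ modulo $k$ in directed graphs, \emph{J. Combin. Theory Ser. B} 47 (1989), 114--119.

\bibitem{BJG} J.~Bang-Jensen and G.~Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, 2009.

\bibitem{FLZ} S.~Fujita, R.~Li and S.~Zhang, Color degree and monochromatic degree conditions for short properly colored cycles in edge-colored graphs, \emph{J. Graph Theory} 87 (2018), 362--373.

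\bibitem{GH} J.~W. Grossman and R.~H\"aggkvist, Alternating cycles in edge-partitioned graphs, \emph{J. Combin. Theory Ser. B} 34 (1983), 77--81.

\bibitem{Gutin} G.~Gutin, Note on edge-colored graphs and digraphs without properly colored cycles, \emph{Australas. J. Combin.} 42 (2008), 137--140.

\bibitem{GSY} G.~Gutin, B.~Sudakov and A.~Yeo, Note on alternating directed cycles, \emph{Discrete Math.} 191 (1998), 101--107.

\bibitem{Lo} A.~Lo, A Dirac type condition for properly coloured paths and cycles, \emph{J. Graph Theory} 76 (2014), 60--87; arXiv:1008.3242.

\bibitem{McCuaig} W.~McCuaig, P\'olya's permanent problem, \emph{Electron. J. Combin.} 11 (2004), \#R79.

\bibitem{RST} N.~Robertson, P.~D. Seymour and R.~Thomas, Permanents, Pfaffian orientations, and even directed circuits, \emph{Ann. of Math.} 150 (1999), 929--975.

\bibitem{Seymour} P.~D. Seymour, On the two-colouring of hypergraphs, \emph{Quart. J. Math. Oxford} 25 (1974), 303--312.

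\bibitem{Thomassen85} C.~Thomassen, Even cycles in directed graphs, \emph{European J. Combin.} 6 (1985), 85--89.

\bibitem{Thomassen92} C.~Thomassen, The even cycle problem for directed graphs, \emph{J. Amer. Math. Soc.} 5 (1992), 217--229.

\bibitem{Yeo} A.~Yeo, A note on alternating cycles in edge-coloured graphs, \emph{J. Combin. Theory Ser. B} 69 (1997), 222--225.

\end{thebibliography}

\end{document}
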